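# Direct Interaction Approximation of Magnetohydrodynamic Turbulence at Arbitrary Cross Helicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kolmogorov's constants $K^\pm$ of magnetohydrodynamic turbulence in the direct interaction approximation, keeping the full frequency dependence of the Green's and correlation functions. We work at unit Alfvén ratio, with propagators diagonal in the Elsässer fields and with the sweeping triads filtered out. Earlier one-loop calculations let the correlations decay at the rates of the Green's functions. At large normalized cross helicity $\sigma_c$ they gave either no solution or divergent constants. We prove that, without this postulate, $k^{-5/3}$ solutions exist for every $\sigma_c$, and that their constants are bounded above and below uniformly in $\sigma_c$. The ratio of the Elsässer energies is therefore of the order of the square of the ratio of their cascade rates. We also obtain the exact limit of $K^+(K^-)^2$ as $\sigma_c\to1$.

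## I. INTRODUCTION

In the inertial range of fluid turbulence, the cascade rate fixes the energy spectrum up to one number, Kolmogorov's constant [1]. Magnetohydrodynamic (MHD) turbulence has two cascades, one for each Elsässer field $\mathbf z^\pm=\mathbf u\pm\mathbf b$. When the mean magnetic field is negligible, the corresponding phenomenology [2] gives

$$E^\pm(k)=K^\pm(\Pi^\pm)^{4/3}(\Pi^\mp)^{-2/3}k^{-5/3},\tag{1}$$

where $\Pi^\pm$ are the cascade rates. The constants may depend on the Alfvén ratio $r_A$ and on $\beta=E^-/E^+=(1-\sigma_c)/(1+\sigma_c)$. We take $0<\beta\le1$. Equation (1) says nothing about $\Pi^+/\Pi^-$ until the dependence of $K^\pm$ on $\beta$ is known.

Verma and Bhattacharjee [3] computed $K^\pm$ from Kraichnan's direct interaction approximation (DIA) [4], using an infrared cutoff and postulating that the correlations relax at the response rates. In three dimensions at $r_A=1$ they found $K^\pm=3.38$ for $\beta=1$, $K^-=53.8$ for $\beta=0.4$, and no solution for $\beta=0.1$. Verma [5] later treated $\beta\to0$ at $r_A=1$, again propagating the correlations with the Green's function. He found $K^+\propto\beta^{-2/3}$, $K^-\propto\beta^{1/3}$, and a flux ratio independent of $\beta$. The recent functional renormalization calculation of Conrad and Oberlack [6] excludes cross helicity. Imbalance is better understood for weak interactions [7], but Eq. (1) does not apply there.

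Lithwick, Goldreich and Sridhar [8] reached a different conclusion for the strong cascade in a mean field. They argued phenomenologically that the weak field stays coherent for much longer than its own cascade time, so that $K^\pm$ remain of order one. Their argument has been disputed, and there are several competing models [9]. Recent simulations support Eq. (1) but leave the limit $\sigma_c\to1$ open [10]. To our knowledge, the law of Ref. [8] has not been derived from a closure.

In this paper we drop the relaxation postulate and let the DIA determine the time correlations. For the equations of Sec. II we prove three results.

1. Kolmogorov solutions exist for every $\beta$. One of them has time-independent correlations and $K^+=K^-=K_0$, where $K_0$ is explicit and independent of $\beta$. For a class of filters that includes a sharp cutoff, there is also a solution whose correlations decay in time.

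2. Every Kolmogorov solution satisfies
$$c_1\le K^\pm\le c_2,\tag{2}$$
with positive constants that depend only on the dimension and the filter. Hence $\Pi^+/\Pi^-$ is of order $\beta^{-1/2}$.

3. Along any family of Kolmogorov solutions,
$$K^+(K^-)^2\to K_0^3\qquad(\sigma_c\to1).\tag{3}$$

Section II reduces the DIA to equations in one frequency variable. Section III treats the Green's function, the cascade rates and the constants. Section IV constructs the solutions, and Sec. V gives the conclusions.

## II. MHD TURBULENCE

In the inertial range, with no mean field, the MHD equations in $d\ge2$ dimensions are

$$\partial_t\mathbf z^\pm+\mathbf z^\mp\cdot\nabla\mathbf z^\pm=-\nabla p^{\rm tot},\qquad\nabla\cdot\mathbf z^\pm=0.\tag{4}$$

We consider stationary, isotropic, nonhelical turbulence. Let $C^\pm(k,t)$ and $G^\pm(k,t)$ be the correlation and Green's functions. Then $E^\pm=\frac12(d-1)S_dk^{d-1}C^\pm(k,0)$, where $S_d$ is the area of the unit sphere.

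We set $C^{+-}=0$, so that $r_A=1$, and we omit the off-diagonal Green's functions. This is the DIA of Kraichnan's random coupling construction [11] when the two Elsässer equations are given independent couplings. The omitted diagrams have no closed polarization loop and are formally of relative order $1/d$.

With $\mathbf k=\mathbf p+\mathbf q$, the DIA equations are

$$G^\pm(k,\omega)=\frac1{-i\omega+\Sigma^\pm(k,\omega)},\qquad C^\pm(k,\omega)=|G^\pm(k,\omega)|^2Q^\pm(k,\omega),\tag{5}$$

$$\Sigma^\pm(k,t)=\int d\mathbf q\,\chi a\,C^\mp(p,t)G^\pm(q,t),\qquad Q^\pm(k,t)=\int d\mathbf q\,\chi a\,C^\mp(p,t)C^\pm(q,t),\tag{6}$$

$$a=\frac{k^2q^2\sin^2\varphi}{p^2}\,\frac{d-2+\cos^2\varphi}{d-1}.\tag{7}$$

Here $\varphi$ is the angle between $\mathbf k$ and $\mathbf q$.

The filter $\chi(k,p,q)$ removes sweeping by the large eddies, following Kraichnan [12]. We take it to be homogeneous of degree zero and symmetric in $k$ and $q$, so that both energies are conserved. We also require

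$$0\le\chi\lesssim\min(1,p^2/kq),\qquad\chi\gtrsim1\ \text{ for }\ 2\pi/3\le\varphi\le3\pi/4.$$

The signs $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities and equality up to positive constant factors. One admissible filter is $\chi=\sin^2\varphi$. Another is the sharp cutoff $p\ge\max(k,q)$, a symmetric version of the cutoff in Ref. [3].

### A. Scale-invariant form

Put $x=(p/k)^{2/3}$, $y=(q/k)^{2/3}$ and $n=3d/2$. At $k=1$ define

$$Z(\alpha)=\frac2{(d-1)S_d}\int d\mathbf q\,\chi a\,p^{-d-2/3}q^{-\alpha},\qquad I=Z(2/3).\tag{8}$$

The integrand of $I$, once normalized, is a probability law for $(x,y)$. We write $\langle\cdot\rangle$ for the average over this law and over any other random variables present. The density in $(\ln q,\varphi)$ is proportional to

$$\chi\,q^{d+4/3}p^{-d-8/3}\sin^d\varphi\,(d-2+\cos^2\varphi).$$

The substitution $q\to1/q$, familiar from Zakharov's transformation, gives

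$$\langle\Phi(x,y)\rangle=\langle y^{-n}\Phi(x/y,1/y)\rangle\tag{9}$$

for any $\Phi$. In particular,

$$J_0\equiv\langle\ln y\rangle=\tfrac12\langle(1-y^{-n})\ln y\rangle>0.$$

A *Kolmogorov solution* has $E^\pm=U^\pm k^{-5/3}$ and self-similar time dependence. With $\Omega^\pm=(IU^\mp)^{1/2}$,

$$G^\pm(k,t)=\int\rho^\pm(d\eta)\,e^{i\eta\Omega^\pm k^{2/3}t},\qquad\frac{C^\pm(k,t)}{C^\pm(k,0)}=\int F^\pm(d\xi)\,e^{i\xi\Omega^\pm k^{2/3}t},\tag{10}$$

where $t\ge0$ and $\rho^\pm,F^\pm$ are even probability measures. Nothing else is assumed about their shapes. For each field define

$$g(s)=\int\frac{\rho(d\eta)}{s-i\eta}\quad({\rm Re}\,s>0),\qquad h(\xi)=g(0^+-i\xi),\qquad u={\rm Re}\,h.$$

Let $\nu$ be the frequency of the other field in the units of the present one. We call its law $R$ the *medium*. Take $\xi$ with law $F$, take $\xi$, $\nu$ and $(x,y)$ independent, and let $\bar F$ be the law of

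$$\xi'=(\xi+x\nu)/y.$$

Substituting Eq. (10) in Eqs. (5) and (6) gives

$$\frac1{g(s)}=s+\Sigma(s),\qquad\Sigma(s)=\Big\langle g\Big(\frac{s-ix\nu}y\Big)\Big\rangle,\tag{11}$$

$$F=|h|^2\bar F,\qquad\bar F(\xi)=\langle y^{-n-1}F(\xi')\rangle_\xi.\tag{12}$$

The subscript means that $\xi$ is held fixed. The last expression is the one obtained from $Q$, and Eq. (9) shows that it is the density of $\xi'$. The two fields are coupled only through

$$\nu=\beta^{-1/2}\xi^-\ \text{ for }\mathbf z^+,\qquad\nu=\beta^{1/2}\xi^+\ \text{ for }\mathbf z^-.\tag{13}$$

In the DIA, energy at $k$ passes to $d\mathbf q$ at the rate

$$2\chi a\,d\mathbf q\int_0^\infty C^\mp(p,t)\,G^\pm(q,t)\,\frac{C^\pm(k,t)}{C^\pm(k,0)}\,dt.$$

The product of this rate and $kE^\pm(k)$ is scale independent. Counting the transfers across a fixed wavenumber therefore weights each one by $\ln(q/k)=\frac32\ln y$. This gives

$$\Pi^\pm=3\sqrt I\,J^\pm\,U^\pm\sqrt{U^\mp},\qquad J=\langle u(\xi')\ln y\rangle,\tag{14}$$

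$$K^\pm=(9I)^{-1/3}(J^\mp)^{2/3}(J^\pm)^{-4/3}.\tag{15}$$

### B. Geometry of the triads

The triangle inequalities give $x\le1+y$, $y\le1+x$ and $x^{3/2}\ge|y^{3/2}-1|$. The density $f$ of $(x,y)$ is bounded by a multiple of $\chi q^{d-1/3}p^{-d-4/3}\sin^{d-1}\varphi$. Since $\sin\varphi\le p$, we have $f\lesssim x^{-1/2}(1+y)^{-2}$, and so

$$\int(1+y)\sup_xf\,dy<\infty,\qquad\int\sup_y(yf)\,dx<\infty.\tag{16}$$

Also, $\langle y/x\rangle$ is finite, and so is $\langle y^\alpha\rangle$ for $-n-2<\alpha<2$.

For fixed $(\xi,\nu)\ne(0,0)$, the density of $\xi'$ at the point $\eta$ is

$$W(\xi,\nu,\eta)=\langle y\,\delta(\xi+x\nu-y\eta)\rangle.$$

At fixed $x$ it is a dilation of one integrable function. Hence it depends continuously on $(\xi,\nu)$ in $L^1(d\eta)$, and Eq. (16) gives

$$W\lesssim1/|\eta|.\tag{17}$$

Let $m(y)=\min(y^{-2},y^{n+2})$. For $\xi,\eta>0$ and $\nu\ge0$ we have

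$$W(\xi,\nu,\eta)\gtrsim\frac1\eta\,m\Big(\frac{\xi+\nu}\eta\Big)\qquad\text{if }\eta\ge2\nu,\tag{18}$$

$$W(\xi,-\nu,\eta)\gtrsim\frac1{\eta+\nu}\,m\Big(\frac\xi{\eta+\nu}\Big)\qquad\text{if }\xi\ge2\nu.\tag{19}$$

To see this, fix $\varphi\in[2\pi/3,3\pi/4]$. The density of $(\ln y,\varphi)$ is then $\gtrsim m(y)$, while $\max(1,y)\le x\le1+y$ and $0<dx/dy\le1$. The root $y$ of $y\eta\mp x\nu=\xi$ lies within a factor of two of the argument of $m$. The derivative of the left side with respect to $y$ is positive, and is at most $\eta$ in the first case and $\eta+\nu$ in the second.

## III. DIA OF MHD AT ARBITRARY CROSS HELICITY

We first study one field in an arbitrary even medium satisfying

$$R(|\nu|\le L)\ge\theta>0,\qquad L\ge1.\tag{20}$$

In Secs. III A and III B the implied constants depend only on $d$, $\chi$, $\theta$ and $L$.

### A. Computation of Green's function

We show that every solution of Eq. (11) obeys

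$$|g(s)|\asymp\frac1{1+|s|},\qquad{\rm Re}\,\Sigma(s)\gtrsim\frac1{(1+|s|)^2}.\tag{21}$$

Choose $\delta\in[0,L]$ such that the sets $|\nu|\le\delta$ and $\delta\le|\nu|\le L$ each have probability at least $\theta/2$.

**The real axis.** Let $s>0$ be real with $s\ge\delta$. For $|\nu|\le s$, Harnack's inequality puts the ratio ${\rm Re}\,g((s-ix\nu)/y)/g(s)$ between $1/H$ and $H$, where $H=2+2(1+y)^2/y$. Thus $\Sigma(s)\gtrsim g(s)$. Since $g\Sigma\le1$, it follows that $g(s)\le B_1$ for a constant $B_1\ge1$.

The modes with $|\nu|\le s$ contribute at most $\langle H\rangle B_1$ to $\Sigma(s)$. For $|\nu|>s$, fix $y$ and put $b=|\nu|(1+y)/y$. Poisson's formula gives

$$\int dx\,f\,{\rm Re}\,g\Big(\frac{s-ix\nu}y\Big)\le\sup_xf\;\frac y{|\nu|}\;2\pi b\,g\Big(b+\frac sy\Big)\le2\pi B_1(1+y)\sup_xf.$$

This is integrable in $y$ by Eq. (16). So $\Sigma(s)\le B_2$ for a constant $B_2$, and

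$$\frac1{s+B_2}\le g(s)\le B_1\qquad(s\ge\delta).\tag{22}$$

**The mass of $\rho$.** As $s\to\infty$, we have $s^2(1-sg)=s^2g\Sigma\to\langle y\rangle$. Hence $\int\eta^2\rho(d\eta)=\langle y\rangle$. Also, for $r\ge\delta$,

$$\rho(|\eta|\le r)\le2rg(r)\le2B_1r.$$

Take $M=12B_1(1+B_2)$ and $s=M\ell$, with $\ell>0$ and $\delta\le\ell\le1/M$. The ranges $|\eta|<\ell$ and $|\eta|>Ms$ contribute at most $2B_1/M$ and $4B_1/M$ to $g(s)$. Comparison with Eq. (22) gives $\rho(\ell\le|\eta|\le M^2\ell)\gtrsim\ell$.

For larger $\ell$ we use

$$\int\frac{\eta^2\rho(d\eta)}{L^2+\eta^2}=g(L)\Sigma(L)\gtrsim1.$$

Together with the second moment, this places a fixed mass on a fixed range $|\eta|\asymp1$. In both cases

$$\rho\big(|\eta|\asymp\min(\ell,1)\big)\gtrsim\min(\ell,1)\qquad(\ell\ge\delta).\tag{23}$$

**The damping.** We can write $\Sigma(s)=\langle y/[s-i(y\eta+x\nu)]\rangle$, where $\eta$ has law $\rho$. Thus $\Sigma$ is the Cauchy transform of a positive measure. For almost every $\xi$,

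$$D(\xi)\equiv{\rm Re}\,\Sigma(0^+-i\xi)=\pi\iint W(\xi,\nu,\eta)\,R(d\nu)\rho(d\eta),\qquad u=|h|^2D.$$

For $\xi\ge2\delta$, keep only $-\delta\le\nu\le0$ and the positive $\eta$ of Eq. (23) with $\ell=\xi$. Then $\eta+|\nu|\asymp\min(\xi,1)$, and Eq. (19) gives $D\gtrsim(1+\xi)^{-2}$.

It remains to treat $0<\xi<2\delta$. The harmonic function ${\rm Re}\,g^{-1/2}$ is at least $|g|^{-1/2}/\sqrt2$. Apply Poisson's formula to it at $s=r$, with $2\delta\le r\le2L$, and use Eq. (22). This gives $\int_r^{2r}|h|^{-1/2}d\xi\lesssim r$. Jensen's inequality then gives $\int_r^{2r}|h|^2d\xi\gtrsim r$.

Since $D\gtrsim1$ on this interval, $\rho([r,2r])\gtrsim r$. Now keep only $\delta\le\nu\le L$ and $2\nu\le\eta\le4\nu$. Equation (18) gives $W\gtrsim1/\nu$ there, and hence $D\gtrsim1$.

We conclude that $D\gtrsim(1+\xi^2)^{-1}$ almost everywhere. Therefore ${\rm Re}\,\Sigma(s)\gtrsim{\rm Re}\,(1+s)^{-1}$, which proves the second part of Eq. (21).

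**The modulus.** Since $|g|\le1/{\rm Re}\,\Sigma$, the function $g$ is bounded on bounded sets. So $\rho$ has density $u/\pi$, with $u\le1/D\lesssim1+\xi^2$. The second moment of $\rho$ now gives $\int u^2d\xi\lesssim1$.

The maximal function $h^*(\xi)=\sup_{t>0}|g(t-i\xi)|$ is therefore bounded in $L^2$, and it is bounded on $[-1,1]$. By Eq. (17),

$$|\Sigma(s)|\lesssim1+\int_{|\eta|>1}\frac{h^*(\eta)}{|\eta|}\,d\eta\lesssim1.$$

This completes the proof of Eq. (21). Dominated convergence shows that, for every $\xi\ne0$,

$$1/h(\xi)=-i\xi+\langle h(\xi')\rangle_\xi,\qquad D(\xi)=\langle u(\xi')\rangle_\xi.\tag{24}$$

**A nearly frozen medium.** Let $\delta_0$ be the unit mass at zero, and suppose that $R_j\to\delta_0$ weakly. We claim that

$$g_j(s_j)\to1\qquad\text{whenever }s_j\to0,\ s_j\ne0,\ {\rm Re}\,s_j\ge0.\tag{25}$$

Let $\mathcal K$ be the set of all limit points of $h_j(\xi_j)$ with $0\ne\xi_j\to0$. By Eq. (21) it is a compact subset of the open right half-plane.

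The function $\Psi(w)=(1+|w|^2)/{\rm Re}\,w$ is strictly convex and satisfies $\Psi(1/w)=\Psi(w)$. Its only minimum is at $w=1$. A function of this kind was used for Green's functions on trees in Ref. [13].

Let $w$ maximize $\Psi$ on $\mathcal K$, with $h_j(\xi_j)\to w$. By symmetry we may take $\xi_j>0$. Then $\xi_j'\to0$ in probability. By Eq. (24), any limiting law of $h_j(\xi_j')$ is supported on $\mathcal K$ and has mean $1/w$. Strict convexity forces $h_j(\xi_j')\to1/w$ in probability. A second, independent step $\xi_j'\to\xi_j''$ gives $h_j(\xi_j'')\to w$ in the same way.

The laws of $\xi_j'$ and $\xi_j''$ overlap by a fixed amount. Indeed, with probability at least $1/8$ the two medium frequencies satisfy $0\le\nu_2\le\nu_1$. Put $\ell=\xi_j+\nu_1$. By Eq. (18), the interval $[10\ell,20\ell]$ is reached with density $\gtrsim1/\ell$ both in one step and in two steps through $[2\ell,4\ell]$.

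Hence $w=1/w$, so $w=1$ and $\mathcal K=\{1\}$. Poisson's formula then gives Eq. (25).

### B. Computation of cascade rates

Let $F$ be a probability density that solves Eq. (12). Then $\langle|h(\xi')|^2\rangle=1$, and the Schwarz inequality gives $J\le\langle\ln^2y\rangle^{1/2}$.

Write Eq. (24) as $-i\xi h=1-\Sigma h$ and take norms in $L^2(\bar F)$. The left side has squared norm $\langle\xi^2\rangle$. The squared norm of $\Sigma h$ is

$$\int|\Sigma|^2F\,d\xi\le\langle|h(\xi')|^2\rangle=1.$$

Therefore, in any medium,

$$\langle\xi^2\rangle\le4.\tag{26}$$

Since $DF=u\bar F$, Eq. (24) also gives

$$\langle u(\xi')\Phi(\xi)\rangle=\langle u(\xi')\Phi(\xi')\rangle.\tag{27}$$

Thus $\xi$ and $\xi'$ have the same law under the weight $u(\xi')$.

**Lower bound on the flux.** We use an entropy argument of the H-theorem type. Put

$$N=F/u,\qquad\mathcal S=\ln\big[y^{n+1}N(\xi)/N(\xi')\big].$$

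The second part of Eq. (12) gives $\langle u(\xi')e^{-\mathcal S}\rangle=\int u\bar F\,d\xi=\langle u(\xi')\rangle$. So the negative part of $\mathcal S$ is integrable. Applying Eq. (27) to truncations of $\ln N$ and passing to the limit, we get $\langle u(\xi')\mathcal S\rangle=(n+1)J$.

The elementary inequality $\mathcal S\ge(1-e^{-\mathcal S})+(1-e^{-\mathcal S/2})^2$ now yields

$$(n+1)J\ge\int d\xi\,\Big\langle u(\xi)u(\xi')\Big[\sqrt{N(\xi)}-y^{-(n+1)/2}\sqrt{N(\xi')}\Big]^2\Big\rangle_\xi.\tag{28}$$

Keep only $|\xi|\le4L$, $|\nu|\le L$ and $y\ge2$. Then $|\xi'|\le4L$, and $u\asymp1$ at both points by Eq. (21). Changing variables from $\xi$ to $\xi'$ shows that the second term in the bracket has norm at most $2^{-n/2}\|\sqrt N\|$ in $L^2[-4L,4L]$.

The triangle inequality then gives $J\gtrsim\int_{-4L}^{4L}N\,d\xi\gtrsim F(|\xi|\le4)$. By Eq. (26) the last quantity is at least $3/4$. Hence

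$$1\lesssim J\le\langle\ln^2y\rangle^{1/2}.\tag{29}$$

**Flux implies coherence.** Take $\sigma>0$ with $\sigma\ge\langle|\nu|\rangle$, and use $\Phi=\ln(\sigma+|\xi|)$ in Eq. (27). Since $u$ is bounded,

$$J=\Big\langle u(\xi')\ln\frac{\sigma y+|\xi+x\nu|}{\sigma+|\xi|}\Big\rangle\le\Big\langle u(\xi')\,\frac{\sigma y+x|\nu|}{\sigma+|\xi|}\Big\rangle\lesssim\Big\langle\frac\sigma{\sigma+|\xi|}\Big\rangle.\tag{30}$$

A field can thus carry a flux of order one only if a fixed part of its energy varies as slowly as the medium does.

### C. Frozen and fluctuating solutions

Let $F$ be any even probability measure that satisfies Eq. (12) on $\xi\ne0$. It has a density there, because $\bar F$ does. Let $F_0$ be its mass at zero.

Multiply Eq. (12) by $D$ and integrate over $\xi\ne0$. The terms from the density cancel, leaving

$$F_0\,\langle u(x\nu/y)\,1_{\nu\ne0}\rangle=0.$$

So $F_0=0$ unless $R=\delta_0$.

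If $R=\delta_0$, the part of $F$ on $\xi\ne0$ solves Eq. (12) by itself. If it were nonzero, we could normalize it, and Eq. (30) with $\sigma\to0$ would contradict Eq. (29). So in this case $F=\delta_0$.

A Kolmogorov solution is therefore of one of two kinds:

- It is *frozen*, with $F^+=F^-=\delta_0$.
- It is *fluctuating*, with both $F^\pm$ having densities, so that the correlations decay in time.

We also need to pass to limits. Suppose that $(R_j,\rho_j,F_j)$ solve Eqs. (11) and (12), and that $R_j\to R$ weakly. The second-moment bounds give a subsequence with $\rho_j\to\rho$ and $F_j\to F$.

By Eq. (21), the limit $g$ solves Eq. (11), and $h_j\to h$ weak-$*$ in $L^\infty$. Equation (24) and the $L^1$ continuity of $W$ make this convergence locally uniform on $\xi\ne0$. Hence $F$ satisfies Eq. (12) there, and the preceding argument applies. The limit is a solution with a density if $R\ne\delta_0$, and it is $F=\delta_0$ if $R=\delta_0$.

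### D. Computation of $K^\pm$

For a frozen solution, Eq. (25) gives $h(0)=1$. So Eq. (12) holds, and $J^\pm=J_0$ for every $\beta$. Since $J_0=-\frac23Z'(2/3)/Z(2/3)$, Eq. (15) gives

$$K^+=K^-=K_0=\left[\frac{Z(2/3)}{4Z'(2/3)^2}\right]^{1/3}.\tag{31}$$

Now consider a fluctuating solution. By Eqs. (13) and (26), the medium of $\mathbf z^-$ has $\langle\nu^2\rangle\le4\beta\le4$. It satisfies Eq. (20) with $\theta=3/4$ and $L=4$, whatever the value of $\beta$. Hence $J^-\asymp1$ uniformly in $\beta$.

Next apply Eq. (30) to $\mathbf z^-$ with $\sigma=2\sqrt\beta$. We obtain $\langle\sigma/(\sigma+|\xi^-|)\rangle\ge c$, where $0<c\le1$ is independent of $\beta$. Frequencies above $2\sigma/c$ contribute less than $c/2$ to this average, so

$$F^-\big(|\xi|\le4\sqrt\beta/c\big)\ge c/2.\tag{32}$$

By Eq. (13), the medium of $\mathbf z^+$ therefore satisfies Eq. (20) with $\theta=c/2$ and $L=4/c$. These values are also independent of $\beta$, so $J^+\asymp1$ uniformly. Equation (15) now proves Eq. (2), and Eq. (14) gives

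$$\frac{\Pi^+}{\Pi^-}=\frac{J^+}{J^-}\,\beta^{-1/2}\asymp\Big(\frac{E^+}{E^-}\Big)^{1/2}.\tag{33}$$

As $\beta\to0$, the medium of $\mathbf z^-$ tends to $\delta_0$. By Sec. III C, $F^-\to\delta_0$ as well. Then $u(\xi')\to1$ in probability by Eq. (25), and $J^-\to J_0$ by dominated convergence. Since $K^+(K^-)^2=1/[9I(J^-)^2]$, this proves Eq. (3). Equivalently,

$$\frac{\Pi^-}{E^-(k)\sqrt{E^+(k)}\,k^{5/2}}\to K_0^{-3/2}.\tag{34}$$

For $d=3$ and $\chi=\sin^2\varphi$ we can evaluate $K_0$ in closed form. The $\sin^4\varphi$ and $\sin^6\varphi$ terms of Eq. (8) are convolutions of two power laws in seven and nine dimensions. The Riesz composition formula gives

$$Z(\alpha)=\frac{\Gamma(\frac32)\Gamma(\frac23)}{\Gamma(\frac{17}6)}\,\frac{\Gamma(\frac52-\frac\alpha2)\Gamma(\frac13+\frac\alpha2)}{\Gamma(1+\frac\alpha2)\Gamma(\frac{19}6-\frac\alpha2)}\left[1-\frac1{(1+\frac\alpha2)(\frac{19}6-\frac\alpha2)}\right].\tag{35}$$

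At $\alpha=2/3$ this gives $Z\simeq0.487$ and $Z'/Z\simeq-0.357$. Hence $K_0\simeq1.59$, and $K^+(K^-)^2$ tends to about $4.03$. These numbers depend on the filter. The exponent in Eq. (33) does not.

### E. Discussion

By Eq. (21), the response of $\mathbf z^-$ always has a frequency width of order $kz_k^+$, where $z_k^\pm=\sqrt{kE^\pm}$. By Eq. (32), a fixed part of its energy lies at frequencies of order $kz_k^-$ or lower. The two widths differ by at least a factor of order $\beta^{-1/2}$. Equating the correlation and response times is therefore inconsistent with Eqs. (5) and (6) at large $\sigma_c$.

The following estimate, which the proofs do not use, shows the effect of equating them. If $\mathbf z^-$ decorrelated at the rate $kz_k^+$, its strain on $\mathbf z^+$ would add up as a random walk. This would give $\Pi^+\sim kz_k^+(z_k^-)^2\sim\Pi^-$, which is the behavior found in Ref. [5].

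In the two-time equations, scattering off a slowly varying $\mathbf z^+$ changes the wavenumber of $\mathbf z^-$ quickly but changes its frequency very little. This is the mechanism proposed in Ref. [8], which also describes the frozen limit. Equation (30) derives the mechanism from the closure.

## IV. EXISTENCE OF THE SOLUTIONS

We now construct a frozen solution for every filter and every $\beta$. We also construct a fluctuating solution for every $\beta$ whenever

$$\big\langle\min(1,y^{-2})+\min(1,x^2/y^2)\big\rangle>1.\tag{36}$$

The sharp cutoff satisfies this condition, because it forces $x\ge y$.

### A. Regularized equations

Replace $\nu$ by $\nu+\varepsilon\zeta$, where $\zeta$ is an independent standard Cauchy variable. Then

$$\Sigma(s)=\Big\langle g\Big(\frac{s+\varepsilon x-ix\nu}y\Big)\Big\rangle,\qquad|\Sigma|\le\Lambda\equiv\langle y/x\rangle/\varepsilon.$$

Consider the even probability measures $(\rho^\pm,F^\pm)$ such that $\int\eta^2\rho^\pm\le\langle y\rangle$ and $F^\pm(|\xi|>r)\le4/r^2$ for $r\ge2\Lambda$. They form a convex, weakly compact set.

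For each field define a new Green's function $\tilde g=1/(s+\Sigma)$. It is the Cauchy transform of an even probability measure with second moment $\langle y\rangle$. With $A=\int|\tilde h|^2\bar F$, define

$$\tilde F=\frac{|\tilde h|^2\bar F+(1-A)_+\,\delta_0}{\max(1,A)}.$$

On the imaginary axis, $\Sigma$ is jointly continuous in the frequency and the measures, and it has positive real part. Moreover, $|\tilde h|\le2/|\xi|$ for $|\xi|\ge2\Lambda$. The map is therefore continuous and preserves the set. It has a fixed point by the Schauder–Tychonoff theorem.

At the fixed point, multiply the equation for $F$ by $D$ and integrate. Since $\int u\bar F=\int DF$, we get

$$(A-1)_+\int DF=(1-A)_+\,D(0).$$

Hence $A=1$, and Eqs. (11) and (12) hold in the regularized media. Both $F^\pm$ have positive densities.

The same argument for $\rho$ alone solves Eq. (11) in the medium $\varepsilon\zeta$. Letting $\varepsilon\to0$ and using Eq. (21) gives the Green's function of a frozen solution.

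### B. Removal of the regularization

Fix $\beta$ and let $\varepsilon_j\to0$. By Eq. (26) and Sec. III C, a subsequence of the coupled solutions converges to a Kolmogorov solution. Suppose that this limit is frozen. We derive a contradiction from Eq. (36).

For large $T$ define the test function

$$\psi(v)=\min\big\{v^2,\,(1-T^{-1}\ln|v|)_+\big\}.$$

There is a $\Delta\in(0,1]$ such that

$$\langle\psi(v/y)+\psi(xv/y)\rangle\ge\psi(v)+\Delta\min(v^2,1)\qquad(|v|\le e^T).\tag{37}$$

For $|v|\le e^{T/2}$, this follows from Eq. (36) and the bound

$$\psi(wv)\ge\psi(v)\min(1,w^2)\big(1-2T^{-1}\ln_+w\big)_+\qquad(w>0).$$

For $e^{T/2}\le|v|\le e^T$, the first term alone is at least

$$\psi(v)+T^{-1}\big\langle\ln y\;1_{\ln y\le T/2}\big\rangle-\big\langle1_{\ln y>T/2}\big\rangle.$$

This exceeds $\psi(v)+J_0/(2T)$ for large $T$, because the tail of $\ln y$ is exponentially small.

For small $\tau$, let $\psi_\tau(v)$ equal $\psi(v)$ when $|v|\le1/4$, and the minimum of $\psi$ on $[v-2\tau,v+2\tau]$ otherwise. Then $|\psi-\psi_\tau|\lesssim\tau\min(v^2,1)$. We may therefore choose $\tau$ and a compact set $\mathcal C$ of positive $(x,y)$ such that

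$$\big\langle[\psi_\tau(v/y)+\psi_\tau(xv/y)]\,1_{\mathcal C}\big\rangle\ge(1+\Delta/2)\,\psi(v)\qquad\text{for all }v.\tag{38}$$

Measure both frequencies in one unit $b$, writing $v^\pm=\Omega^\pm\xi^\pm/b$. By Eq. (25), we can choose $b$ so small that $|h_j^\pm|^2\ge1-\Delta/4$ on the support of $\psi$ for all large $j$.

In this unit $\xi'$ becomes $V_1+V_2+V_3$, where $V_1=v^\pm/y$, $V_2=xv^\mp/y$, and $V_3$ is the Cauchy term. At fixed $(x,y)$ these variables are independent and even. They tend to zero in probability, uniformly on $\mathcal C$. Keep only three disjoint events:

- All $|V_i|\le1/4$. Here $\psi$ is quadratic, and the cross terms average to zero.
- $|V_1|>1/4$, with $|V_2|,|V_3|\le\tau$.
- $|V_2|>1/4$, with $|V_1|,|V_3|\le\tau$.

Equation (12) then gives

$$\langle\psi(v^\pm)\rangle\ge(1-\Delta/4)(1-o(1))\,\big\langle[\psi_\tau(v^\pm/y)+\psi_\tau(xv^\mp/y)]\,1_{\mathcal C}\big\rangle.$$

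Add the two inequalities and use Eq. (38). The positive number $\langle\psi(v^+)+\psi(v^-)\rangle$ is then at least $(1-\Delta/4)(1+\Delta/2)(1-o(1))$ times itself. This factor exceeds one for large $j$, which is a contradiction. The limit is therefore a fluctuating solution.

## V. CONCLUSIONS

We have analyzed the two-time DIA for the Elsässer fields without prescribing the relaxation of the correlations. Kolmogorov solutions exist at every cross helicity, including the range where the calculation of Ref. [3] had none.

The constants $K^\pm$ of all these solutions stay bounded away from zero and infinity, and $K^+(K^-)^2$ has an explicit limit as $\sigma_c\to1$. The flux ratio grows as $(E^+/E^-)^{1/2}$. At fixed $E^+$, the total cascade rate falls as $\beta^{1/2}$, whereas Ref. [5] found it to fall as $\beta$. This matters for estimates of turbulent heating in strongly imbalanced flows such as the solar wind.

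These results concern Eqs. (5)–(7), not the MHD equations themselves. They omit the residual energy and the off-diagonal response, which Ref. [3] retains. They also omit local anisotropy and the strong-mean-field regime. We have not evaluated the constants in Eq. (2) or shown that the fluctuating solution is unique. Nor have we found the separate limits of $K^+$ and $K^-$ for that solution. These limits require the frequency spectrum of the dominant field, which Eqs. (11)–(13) govern.

## REFERENCES

[1] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30**, 301 (1941).

[2] E. Marsch, Rev. Mod. Astron. **4**, 145 (1991); W. H. Matthaeus and Y. Zhou, Phys. Fluids B **1**, 1929 (1989).

[3] M. K. Verma and J. K. Bhattacharjee, arXiv:chao-dyn/9509003.

[4] R. H. Kraichnan, J. Fluid Mech. **5**, 497 (1959).

[5] M. K. Verma, arXiv:nlin/0103033; Phys. Rep. **401**, 229 (2004).

[6] J. Conrad and M. Oberlack, arXiv:2612.22463.

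[7] R. Grappin, A. Pouquet and J. Léorat, Astron. Astrophys. **126**, 51 (1983); S. Galtier, S. V. Nazarenko, A. C. Newell and A. Pouquet, J. Plasma Phys. **63**, 447 (2000); Y. Lithwick and P. Goldreich, Astrophys. J. **582**, 1220 (2003).

[8] Y. Lithwick, P. Goldreich and S. Sridhar, Astrophys. J. **655**, 269 (2007).

[9] A. Beresnyak and A. Lazarian, arXiv:0709.0554; B. D. G. Chandran, arXiv:0801.4903; J. C. Perez and S. Boldyrev, Phys. Rev. Lett. **102**, 025003 (2009). For a review see A. A. Schekochihin, arXiv:2010.00699.

[10] M. Verma *et al.*, arXiv:2510.04658.

[11] R. H. Kraichnan, J. Math. Phys. **2**, 124 (1961).

[12] R. H. Kraichnan, Phys. Fluids **7**, 1723 (1964).

[13] R. Froese, D. Hasler and W. Spitzer, Commun. Math. Phys. **269**, 239 (2007).
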